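\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\kk}{{\bf k}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\xX}{{\mathcal X}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\inte}{{\rm int}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\sm}{\setminus}

\begin{document}
\title[Flag balls and Ehrhart polynomials]{Ehrhart polynomials, flag balls
and a one-sided form of Gal's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

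\begin{abstract}
We show that the upper half of the $h$-vector of a flag triangulation of
a ball is always the upper half of a symmetric, $\gamma$-positive sequence.
Together with the inequalities which come from the $g$-theorem, this gives
all linear inequalities satisfied by the face numbers of flag balls. We
also determine, in every dimension, all linear inequalities satisfied by
the Ehrhart $h^*$-vectors of lattice polytopes with a flag unimodular
triangulation. No Gorenstein hypothesis is made. Applications are given to
linear extensions of arbitrary posets and to magic labelings of planar
bipartite graphs.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The \emph{$h^*$-polynomial} of a $d$-dimensional lattice polytope $P
\subseteq \RR^d$ is defined by
\[ \sum_{k \ge 0} \, \# (kP \cap \ZZ^d) \, t^k = \frac{h^*(P,t)}
{(1-t)^{d+1}}. \]
Its coefficients are symmetric exactly when $P$ is \emph{Gorenstein}. In
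his proof of Stanley's conjecture on magic squares, Athanasiadis
\cite{At2} showed that $h^*(P,t)$ is the $h$-polynomial of a simplicial
polytope, and hence unimodal, if $P$ is compressed and has a special
simplex. Bruns and R\"omer \cite{BR} extended this to Gorenstein polytopes
with a regular unimodular triangulation. Adiprasito, Papadakis and
Petrotou \cite{APP2} proved unimodality for Gorenstein polytopes with the
integer decomposition property.

More is true when the triangulation is \emph{flag}, that is, when its
faces are the cliques of its graph. A polynomial is
\emph{$\gamma$-positive} if, for some $n$, it is a nonnegative linear
combination of the polynomials $t^i (1+t)^{n-2i}$ with $0 \le i \le n/2$.
Part (i) of the following recent theorem was conjectured by Gal \cite{Ga}.
All homology in this paper has coefficients of characteristic two.

\begin{theorem} \label{thm:known}
\begin{enumerate}
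\itemsep=0pt
\item[(i)] {\rm (Choi~\cite{Ch})} The $h$-polynomial of a flag homology
sphere is $\gamma$-positive.
\item[(ii)] {\rm (Liu--Tang~\cite{LT})} The $h^*$-polynomial of a
Gorenstein polytope with a flag unimodular triangulation is
$\gamma$-positive.
\end{enumerate}
\end{theorem}

Most lattice polytopes are not Gorenstein, and their triangulations are
balls rather than spheres. Our aim is to find what takes the place of
Theorem \ref{thm:known} once symmetry is lost. Every real polynomial $h(t)
= h_0 + h_1 t + \cdots + h_n t^n$ can be written uniquely as
\begin{equation} \label{eq:ab}
h(t) = \sum_{0 \le i < n/2} a_i \, t^i \ + \sum_{0 \le i \le n/2} b_i \,
t^i (1+t)^{n-2i}.
\end{equation}
Indeed, the second sum must be the polynomial which is symmetric about
$n/2$ and agrees with $h(t)$ in all degrees $k \ge n/2$, and then $a_i =
h_i - h_{n-i}$. We denote by $\cC_n$ the simplicial cone of those
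polynomials for which all $a_i$ and $b_i$ are nonnegative. A polynomial
which is symmetric about $n/2$ lies in $\cC_n$ if and only if it is
$\gamma$-positive.

\begin{theorem} \label{thm:ball}
The $h$-polynomial of every $(n-1)$-dimensional flag homology ball lies in
$\cC_n$. The closed convex hull of these polynomials is the set of all
elements of $\cC_n$ with $a_0 = 1$ and $b_0 = 0$.
\end{theorem}

Thus the inequalities $a_i \ge 0$ and $b_i \ge 0$ imply every linear
inequality which holds for the face numbers of all flag balls of a given
dimension. The former follow from the $g$-theorem. The latter are the new
content; after $h_{n-1} \ge 0$ they begin with
\[ h_{n-2} \ge (n-2) h_{n-1}, \qquad h_{n-3} \ge (n-4) h_{n-2} -
\frac{(n-2)(n-5)}{2} \, h_{n-1}, \]
for $n \ge 4$ and $n \ge 6$, respectively. No condition is imposed on the
boundary, which need not be flag or an induced subcomplex.

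For lattice polytopes we prove a finer statement. Let $C \subseteq
\RR^{d+1}$ be the cone spanned by $P \times \{1\}$. Each facet of $C$
determines a primitive integer linear form which vanishes on that facet and
is nonnegative on $C$. We call $c \in \ZZ^{d+1}$ \emph{semispecial} if each
of these forms takes the value 0 or 1 at $c$. The \emph{height} of $c$ is
its last coordinate. The origin is always semispecial, and $P$ is
Gorenstein if and only if there is a lattice point at which all the forms
equal 1. For the polytopes of magic squares and of graded posets studied in
\cite{At2}, this point is the sum of the vertices of a special simplex.

\begin{theorem} \label{thm:main}
Let $P$ be a $d$-dimensional lattice polytope with a flag unimodular
triangulation and a semispecial point of height $r$. Then $h^*(P,t) \in
\cC_{d+1-r}$.

For fixed $0 \le r \le d$, the closed convex hull of the $h^*$-polynomials
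of all such polytopes is the set of all $h(t) \in \cC_{d+1-r}$ with $h(0) =
1$, subject to the further condition $b_0 = 0$ when $r = 0$. The hull is
the same if the triangulation is also required to be regular.
\end{theorem}

The case $r=0$ lists all linear inequalities for the $h^*$-vectors of
polytopes with a flag unimodular triangulation. At the other extreme, if
$P$ is Gorenstein of index $r$ then $h^*(P,t)$ is symmetric about
$(d+1-r)/2$ and we recover Theorem \ref{thm:known} (ii). Without symmetry,
the $h^*$-vector was known to decrease weakly from position $\lfloor (d+1)/2
\rfloor$ on, first for polytopes with a regular unimodular triangulation
\cite{At1} and then for those with the integer decomposition property
\cite{APP2}. In the flag case Theorem \ref{thm:main} shows that it falls at
least as fast as a row of Pascal's triangle (Corollary \ref{cor:decay}).
Unimodality itself can fail under the integer decomposition property
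\cite{Fe}.

Let us say what the proof borrows. Its deep ingredient is Choi's Singer
vanishing theorem for flag spheres (Theorem \ref{thm:choi}). Passing from
such vanishing to all $\gamma$-coefficients by taking kernels of generic
maps, with two rows fewer at each step, is an idea from the proof of Gal's
conjecture in \cite[Section 9]{LR}; see also \cite[Section 5]{Ch}. The
observations added here are that this step needs neither symmetry nor
vanishing above the middle degree, and that the remaining half of the
vanishing holds for coefficients supported on the \emph{interior} of an
arbitrary flag ball. The passage to polytopes adapts a parity argument of
Liu and Tang \cite{LT}, and it is Theorem \ref{thm:ball} which lets us use
it without the Gorenstein hypothesis.

Our results do not prove unimodality for the Eulerian polynomials of
nongraded posets, nor the conjectured $\gamma$-positivity of local
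$h$-polynomials of flag triangulations of simplices
\cite[Conjecture 5.4]{At3}. They also do not apply to the Birkhoff
polytope itself; see Remark \ref{rem:birkhoff}.

\section{Background}
\label{back}

This section fixes notation and states the results we quote. We write $\NN$
for the set of nonnegative integers and $\tau \cup v$ for $\tau \cup
\{v\}$. Simplicial complexes are finite and contain the empty face.

\vspace{0.1 in}
\noindent
{\bf Homology balls and spheres.} Our reference is
\cite[Sections 2--4]{At3}. The \emph{link} $\lk_\Delta (\tau)$ of a face
$\tau$ of a simplicial complex $\Delta$ consists of the sets $\rho \sm
\tau$ with $\tau \subseteq \rho \in \Delta$. Links of flag complexes are
flag, and they are induced subcomplexes.

Let $\Delta$ have dimension $n-1$. It is a \emph{homology sphere} if the
link of every face $\tau$ has the reduced homology over $\FF_2$ of a sphere
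of dimension $n-1-|\tau|$. It is a \emph{homology ball} if there is a
subcomplex $\partial \Delta$, itself a homology sphere of dimension $n-2$,
such that the same condition holds for $\tau \notin \partial \Delta$ and
the links of the faces of $\partial \Delta$ are acyclic. The
\emph{interior} of a ball is $\inte (\Delta) = \Delta \sm \partial \Delta$;
for a sphere we set $\inte (\Delta) = \Delta$. A face which contains an
interior face is interior. In a homology ball the link of an interior face
is a homology sphere and the link of a boundary face is a homology ball.
Every triangulation of a convex polytope is a homology ball.

For a homology ball or sphere $\Delta$ of dimension $n-1$ let
\[ h(\Delta,t) = \sum_{\rho \in \Delta} t^{|\rho|} (1-t)^{n-|\rho|}, \qquad
h^\circ (\Delta,t) = \sum_{\rho \in \inte (\Delta)} t^{|\rho|}
(1-t)^{n-|\rho|}. \]
These polynomials are related by
\begin{equation} \label{eq:recip}
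h^\circ (\Delta,t) = t^n \, h(\Delta,1/t).
\end{equation}

\begin{lemma} \label{lem:a}
In the expansion {\rm (\ref{eq:ab})} of the $h$-polynomial of an
$(n-1)$-dimensional homology ball or sphere, all $a_i$ are nonnegative.
\end{lemma}
\begin{proof}
For a sphere they vanish by (\ref{eq:recip}). For a ball $\Delta$ we have
$h(\Delta,t) - h^\circ (\Delta,t) = (1-t) \, h(\partial \Delta,t)$, so that
$a_i = h_i (\partial \Delta) - h_{i-1} (\partial \Delta)$. This is
nonnegative for $i \le (n-1)/2$ by the $g$-theorem for homology spheres
over $\FF_2$ \cite{APP1, KX}.
\end{proof}

\vspace{0.1 in}
\noindent
{\bf Singer vanishing.} Let $K$ be a flag complex with $p$ vertices. The
right-angled Coxeter group $W_K$ is generated by involutions $s_v$, one for
each vertex, with $s_u$ and $s_v$ commuting when $\{u,v\}$ is an edge. The
generators in an induced subcomplex $L$ generate a copy of $W_L$. In
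particular each face $\rho$ gives a subgroup $W_\rho \cong
(\ZZ/2)^{|\rho|}$. In the group algebra $\FF_2 W_K$ we put
\[ y_v = 1 + s_v, \qquad y_\rho = \prod_{v \in \rho} y_v, \]
so that $y_v^2 = 0$.

Let $G_K$ be the kernel of the abelianization map $W_K \to (\ZZ/2)^p$. This
group embeds in a right-angled Artin group, and $\FF_2 G_K$ embeds in a
canonical division ring $D_K$, its Hughes-free division ring. We use one
property of these rings \cite[Section 3]{Ch}: every injective homomorphism
$G_L \to G_K$ extends to a ring embedding $D_L \to D_K$. Set
\[ M_K = D_K \otimes_{\FF_2 G_K} \FF_2 W_K. \]
This is a left $D_K$-vector space of dimension $2^p$ with a right action of
$W_K$.

\begin{theorem} {\rm (Choi \cite[Proposition 4.5, Lemmas 4.1 and
4.6]{Ch})} \label{thm:choi}
Let $K$ be a flag homology sphere of dimension $n-1$. Consider the chain
complex $\bigoplus_{\rho \in K} M_K y_\rho$, graded by $|\rho|$, whose
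differential is the sum of the inclusions $M_K y_{\rho \cup v} \subseteq
M_K y_\rho$. Its homology vanishes in every degree $i \ne n/2$.
\end{theorem}

In \cite{Ch} this is stated for the homology with coefficients in $D_K$ of
the real moment-angle complex of $K$. The universal cover of that space is
the Davis complex, whose cubes are the cosets $w W_\rho$. Sending $w
W_\rho$ to $w y_\rho$ identifies the cellular chains with the complex
above. For $K = \{\emptyset\}$ the statement is trivial.

\section{Flag balls}
\label{balls}

In this section we prove the inequalities of Theorem \ref{thm:ball}. We
first place the ball inside a sphere.

\begin{lemma} \label{lem:embed}
Every flag homology ball $\Delta$ is an induced subcomplex of a flag
homology sphere of the same dimension.
\end{lemma}
\begin{proof}
Introduce a new vertex $z_F$ for each $F \in \partial \Delta$, the empty
face included. Let $K$ consist of the faces of $\Delta$ and the sets
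\[ E \cup \{ z_{F_0},\dots,z_{F_k} \}, \qquad E \subseteq F_0 \subsetneq
\cdots \subsetneq F_k \in \partial \Delta. \]
Then $K$ subdivides the union of $\Delta$ with the cone over $\partial
\Delta$ with apex $z_\emptyset$, the vertex $z_F$ being the barycenter of
$F \cup z_\emptyset$. This union is a homology sphere
\cite[Lemma 4.1]{At3}, and hence so is $K$. Clearly $\Delta$ is induced in
$K$. A clique of $K$ without new vertices is a clique of $\Delta$, hence a
face. In any other clique the new vertices are indexed by a chain and the
old vertices lie in every member of that chain, so it is a face as well.
\end{proof}

Until Proposition \ref{prop:vanish} we fix a flag homology sphere $K$ of
dimension $n-1$ with $p$ vertices and write $W = W_K$ and $G = G_K$. Let
$D$ be the division ring of rational functions over $D_K$ in a central
variable $z$. Its center contains the infinite field $\kk = \FF_2 (z)$. Put
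\[ M = D \otimes_{\FF_2 G} \FF_2 W, \qquad U_\rho = M y_\rho \quad (\rho
\in K). \]
Since $G$ is normal and $G \cap W_\rho$ is trivial, $M$ has a $D$-basis
which $W_\rho$ permutes freely. Hence, as a module over $W_\rho$,
\begin{equation} \label{eq:free}
M \text{ is a direct sum of copies of } \ D \otimes \bigotimes_{v \in \rho}
\FF_2 [y_v] / (y_v^2).
\end{equation}
In particular $\dim_D U_\rho = 2^{p-|\rho|}$.

For a subcomplex $\Delta$ of $K$ and a face $\tau \in \Delta$ we define a
cochain complex
\[ C^\bullet (\Delta,\tau) = \bigoplus_{\tau \subseteq \rho \in \Delta}
U_\rho, \]
graded by $|\rho \sm \tau|$, whose differential is the sum of the maps
$U_\rho \to U_{\rho \cup v}$ given by right multiplication by $y_v$. If
$\Delta$ is a homology ball or sphere of dimension $n-1$, we also define a
chain complex
\[ C_\bullet (\Delta,\tau) = \bigoplus_{\tau \subseteq \rho \in \inte
(\Delta)} U_\rho, \]
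with the same grading, whose differential is the sum of the inclusions
$U_{\rho \cup v} \subseteq U_\rho$ among its terms. Their cohomology and
homology are denoted by $H^j (\Delta,\tau)$ and $H_i (\Delta,\tau)$. No
signs are needed in characteristic two.

\begin{lemma} \label{lem:link}
For $\tau \in K$ we have $H_i (K,\tau) = 0$ unless $2i = n - |\tau|$.
\end{lemma}
\begin{proof}
Let $L = \lk_K (\tau)$ and consider the subgroup $H = W_\tau \times W_L$ of
$W$. We have $G \cap H = G_L$. Splitting $W$ into the double cosets $GwH$
gives an isomorphism
\[ M \cong \bigoplus_w D \otimes_{\FF_2 G_L} \FF_2 H \]
which respects the actions of $D$ and $H$. In the summand indexed by $w$,
the group $G_L$ acts on $D$ through the embedding $g \mapsto w g w^{-1}$ of
$G_L$ in $G$. This embedding extends to $D_L \to D$, so the summand equals
$D \otimes_{D_L} (M_L \otimes \FF_2 W_\tau)$. The space $\FF_2 W_\tau \,
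y_\tau$ is one-dimensional. Therefore $C_\bullet (K,\tau)$ is a direct sum
of complexes obtained by extension of scalars from the complex of Theorem
\ref{thm:choi} for $L$, which is a flag homology sphere of dimension
$n-1-|\tau|$.
\end{proof}

The next statement is a form of Lefschetz duality.

\begin{lemma} \label{lem:dual}
Let $\Delta \subseteq K$ be a homology ball or sphere of dimension $n-1$.
Then $H_i (\Delta,\tau) \cong H^{n-|\tau|-i} (\Delta,\tau)$ for all $\tau
\in \Delta$ and all $i$.
\end{lemma}
\begin{proof}
Let $T$ be the direct sum of copies of $U_\alpha$, one for each pair
$(\alpha,\rho)$ with $\tau \subseteq \alpha \subseteq \rho \in \inte
(\Delta)$, placed in degree $|\rho \sm \alpha|$. Write its elements as sums
of triples $(\alpha,\rho,m)$ with $m \in U_\alpha$ and define
\[ \partial' (\alpha,\rho,m) = \sum_{v \in \rho \sm \alpha} (\alpha, \rho
\sm v, m), \qquad \partial'' (\alpha,\rho,m) = \sum_{v \in \rho \sm \alpha}
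(\alpha \cup v, \rho, m y_v), \]
omitting the terms in which $\rho \sm v$ is not interior. These are
commuting differentials, so $\partial' + \partial''$ makes $T$ a chain
complex. We compare it with both of the given complexes.

Sending $m \in U_\rho$ to $(\tau,\rho,m)$ defines a chain map $C_\bullet
(\Delta,\tau) \to T$, because $m y_v = 0$ for $v \in \rho$. Filter both
sides by $|\rho|$. For fixed $\rho$, by (\ref{eq:free}), the complex
$\bigoplus_{\tau \subseteq \alpha \subseteq \rho} U_\alpha$ with
differential $\partial''$ is a sum of copies of the tensor product, over $v
\in \rho \sm \tau$, of the surjections from $\FF_2 [y_v]/(y_v^2)$ onto the
ideal $(y_v)$. Its homology is the subspace $U_\rho$ of the term $U_\tau$.
So this chain map is a quasi-isomorphism.

Now send $m \in U_\alpha$ to $\sum_\rho (\alpha,\rho,m)$, the sum being
over the facets $\rho$ of $\Delta$ which contain $\alpha$. Every interior
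face with $n-1$ vertices lies in exactly two facets, so $\partial'$ kills
this sum. We thus get a chain map $C^{n-|\tau|-\bullet} (\Delta,\tau) \to
T$. Filter both sides by $|\alpha|$. For fixed $\alpha$, the complex with
differential $\partial'$ is $U_\alpha$ tensored with the augmented chains
of $\lk_\Delta (\alpha)$ modulo those of its boundary. Whether this link is
a sphere or a ball, the homology is $U_\alpha$ times the sum of the facets,
in degree $n - |\alpha|$. Hence the second map is a quasi-isomorphism as
well.
\end{proof}

The following lemma is a version of \cite[Corollary 4.8]{Ch}, and its proof
is the vertex deletion argument of Davis and Okun \cite{DO}.

\begin{lemma} \label{lem:induced}
If $L$ is an induced subcomplex of $K$ and $\tau \in L$, then $H^j (L,\tau)
= 0$ for $2j > n - |\tau|$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices of $K$ missing from $L$. For $L
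= K$ apply Lemmas \ref{lem:link} and \ref{lem:dual}. Assume the statement
for $L$ and all its faces, let $L'$ be obtained by deleting a vertex $v$
and let $\tau \in L'$. If $\tau \cup v \notin L$ then $C^\bullet (L',\tau)
= C^\bullet (L,\tau)$. Otherwise there is a short exact sequence
\[ 0 \to C^{\bullet - 1} (L, \tau \cup v) \to C^\bullet (L,\tau) \to
C^\bullet (L',\tau) \to 0, \]
and hence an exact sequence $H^j (L,\tau) \to H^j (L',\tau) \to H^j (L,
\tau \cup v)$. The outer terms vanish for $2j > n - |\tau|$.
\end{proof}

Combining the last two lemmas gives the vanishing that we need.

\begin{proposition} \label{prop:vanish}
Let $\Delta$ be an induced subcomplex of $K$ which is a homology ball or
sphere of dimension $n-1$. Then $H_i (\Delta,\tau) = 0$ for all $\tau \in
\Delta$ and all $i$ with $2i < n - |\tau|$. \qed
\end{proposition}

We now turn this into inequalities. A \emph{system} $\xX$ on a simplicial
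complex $\Delta$ assigns a finite-dimensional left $D$-vector space
$X_\tau$ to each face and a linear map $X_\rho \to X_\tau$ to each
inclusion $\tau \subseteq \rho$, compatibly with composition. For $\tau \in
\Delta$ let $C_\bullet (\xX,\tau)$ be the chain complex $\bigoplus_{\tau
\subseteq \rho \in \Delta} X_\rho$, graded by $|\rho \sm \tau|$, whose
differential is the sum of the maps $X_{\rho \cup v} \to X_\rho$. We say
that $\xX$ has \emph{level} $N$ if
\[ H_i (\xX,\tau) = 0 \quad \text{for all } \tau \in \Delta \text{ and all
} i \text{ with } 2i < N - |\tau|. \]
In the sums below, $v \in \lk (\tau)$ means that $v$ is a vertex of
$\lk_\Delta (\tau)$.

\begin{lemma} \label{lem:step}
If $\xX$ is a system of level $N \ge 1$ on $\Delta$, then there is a system
$\xX'$ of level $N-2$ on $\Delta$ such that, for every face $\tau$,
\begin{equation} \label{eq:step}
\dim X'_\tau = \sum_{v \in \lk (\tau)} \dim X_{\tau \cup v} \, - \, (N -
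|\tau|) \dim X_\tau.
\end{equation}
\end{lemma}
\begin{proof}
Choose vectors $\theta_v \in \kk^N$, one for each vertex of $\Delta$, so
that any $N$ of them are linearly independent. Define a system $\sS$ by
\[ S_\tau = \bigoplus_{v: \ \tau \cup v \in \Delta} X_{\tau \cup v}, \]
where the vertices $v \in \tau$ are included. For $\tau \subseteq \rho$ the
map $S_\rho \to S_\tau$ sends the summand indexed by $v$ to the summand
with the same index. Let
\[ \Phi_\tau : S_\tau \to X_\tau \otimes_\kk \kk^N \]
send an element $m$ of the summand indexed by $v$ to $\bar{m} \otimes
\theta_v$, where $\bar{m}$ is the image of $m$ in $X_\tau$. These maps are
$D$-linear and form a morphism of systems.

We claim that every $\Phi_\tau$ is surjective, and argue by downward
induction on $\tau$. If $|\tau| \ge N$, the vectors $\theta_v$ with $v \in
\tau$ span $\kk^N$, so the summands indexed by $\tau$ already map onto the
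target. If $|\tau| < N$ then $H_0 (\xX,\tau) = 0$, which says that $X_\tau$
is spanned by the images of the spaces $X_{\tau \cup v}$ with $v \in \lk
(\tau)$. Each $\Phi_{\tau \cup v}$ is surjective by induction. As $\Phi$ is
a morphism of systems, the claim follows.

Let $\xX'$ be the kernel of $\Phi$. Surjectivity gives (\ref{eq:step}) and
an exact sequence
\[ 0 \to C_\bullet (\xX',\tau) \to C_\bullet (\sS,\tau) \to C_\bullet
(\xX,\tau)^N \to 0. \]
The middle complex is a direct sum over the index $v$. The summand for $v
\in \tau$ is $C_\bullet (\xX,\tau)$. The summand for $v \in \lk (\tau)$ is
the mapping cone of the identity of $C_\bullet (\xX, \tau \cup v)$, hence
acyclic, and there are no other summands. We obtain an exact sequence
\[ H_{i+1} (\xX,\tau)^N \to H_i (\xX',\tau) \to H_i (\xX,\tau)^{|\tau|}, \]
whose outer terms vanish for $2i < N - 2 - |\tau|$.
\end{proof}

The main result of this section is as follows.

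\begin{theorem} \label{thm:cone}
If $\Delta$ is a flag homology ball or sphere of dimension $n-1$, then
$h(\Delta,t) \in \cC_n$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:a} only the coefficients $b_i$ need to be considered. For
$\tau \in \Delta$ let
\[ h^\circ_\tau (t) = \sum_{\tau \subseteq \rho \in \inte (\Delta)}
t^{|\rho \sm \tau|} (1-t)^{n - |\rho|}. \]
Write $c = n - |\tau|$. There are unique integers $\gamma_j (\tau)$ such
that
\begin{equation} \label{eq:gamma}
h^\circ_\tau (t) = \sum_{j \ge 0} \gamma_j (\tau) \, t^j (1+t)^{c-2j}
\end{equation}
as formal power series; the sum is in general infinite. By
(\ref{eq:recip}), the expansion (\ref{eq:ab}) of $h(\Delta,t)$ gives
\[ h^\circ_\emptyset (t) = \sum_{i < n/2} a_i t^{n-i} + \sum_{i \le n/2}
b_i t^i (1+t)^{n-2i}. \]
The first sum involves only degrees greater than $n/2$. Hence $b_j =
\gamma_j (\emptyset)$ for $0 \le j \le n/2$.

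Let $\partial_c$ be the operator $f \mapsto (1-t) f' + c f$. Direct
computation gives
\begin{align*}
\partial_c \big( t^k (1-t)^{c-k} \big) &= k \, t^{k-1} (1-t)^{c-k}, \\
\partial_c \big( t^j (1+t)^{c-2j} \big) &= j \, t^{j-1} (1+t)^{c+1-2j} +
2 (c-2j) \, t^j (1+t)^{c-1-2j}.
\end{align*}
The first identity shows that $\partial_c h^\circ_\tau = \sum_{v \in \lk
(\tau)} h^\circ_{\tau \cup v}$. Applying the second to (\ref{eq:gamma}) and
comparing coefficients, we get
\begin{equation} \label{eq:rec}
(j+1) \, \gamma_{j+1} (\tau) = \sum_{v \in \lk (\tau)} \gamma_j (\tau \cup
v) - 2 (n - |\tau| - 2j) \, \gamma_j (\tau).
\end{equation}
Moreover, $\gamma_0 (\tau)$ equals 1 if $\tau$ is interior and 0 otherwise.

Choose a flag homology sphere $K$ of dimension $n-1$, with $p$ vertices,
which contains $\Delta$ as an induced subcomplex (Lemma \ref{lem:embed}).
Define a system $\xX^0$ on $\Delta$ by $X^0_\tau = U_\tau$ for interior
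$\tau$ and $X^0_\tau = 0$ otherwise. The maps are the inclusions between
interior faces and zero in all other cases. Then $C_\bullet (\xX^0,\tau) =
C_\bullet (\Delta,\tau)$, so $\xX^0$ has level $n$ by Proposition
\ref{prop:vanish}. Repeated use of Lemma \ref{lem:step} produces systems
$\xX^j$ of level $n-2j$ for $0 \le j \le n/2$. We claim that
\[ \dim X^j_\tau = j! \, 2^{p - |\tau| - j} \, \gamma_j (\tau). \]
This holds for $j=0$. If it holds for $j$, then (\ref{eq:step}) with $N =
n-2j$ gives
\[ \dim X^{j+1}_\tau = j! \, 2^{p - |\tau| - j - 1} \Big( \sum_{v \in \lk
(\tau)} \gamma_j (\tau \cup v) - 2 (n - 2j - |\tau|) \, \gamma_j (\tau)
\Big), \]
and (\ref{eq:rec}) yields the claim for $j+1$. Thus $b_j = \gamma_j
(\emptyset)$ is a positive multiple of the dimension of a vector space.
\end{proof}

\section{Semispecial points}
\label{special}

Let $P \subseteq \RR^d$ be a $d$-dimensional lattice polytope with cone $C
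\subseteq \RR^{d+1}$. Write $\hat{v} = (v,1)$ for $v \in \ZZ^d$ and $\hgt
(x)$ for the height of $x \in \ZZ^{d+1}$. A triangulation $\Delta$ of $P$
with lattice vertices is \emph{unimodular} if the vectors $\hat{v}$, for
$v$ in any facet, form a basis of $\ZZ^{d+1}$. For Gorenstein polytopes the
next lemma is \cite[Theorem 3.1]{LT}, and in that case only interior faces
occur. In general boundary faces occur as well.

\begin{lemma} \label{lem:parity}
Let $\Delta$ be a unimodular triangulation of $P$ and let $c$ be a
semispecial point of height $r$. Let $\fF$ be the set of faces $F \in
\Delta$ with $\sum_{v \in F} \hat{v} \equiv c \pmod{2}$. Then $i_F =
(|F|-r)/2$ is a nonnegative integer for each $F \in \fF$, and
\[ h^*(P,t) = \sum_{F \in \fF} \, t^{i_F} \, h(\lk_\Delta (F), t). \]
\end{lemma}
\begin{proof}
Let $x \in \ZZ^{d+1}$ and let $\lambda$ be the form of a facet of $C$.
Since $\lambda(c) \in \{0,1\}$, we have $\lambda(c+2x) \ge 0$ if and only
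if $\lambda(x) \ge 0$. Therefore $x \mapsto c + 2x$ is a bijection from the
lattice points of $C$ to those which are congruent to $c$ modulo 2. In
particular, for $F \in \fF$ we have $\sum_{v \in F} \hat{v} = c + 2x$ with
$x \in C$, and $i_F = \hgt (x) \in \NN$.

Each lattice point of $C$ is uniquely of the form $\sum_v m_v \hat{v}$,
where the $m_v \in \NN$ are supported on a face of $\Delta$. It is
congruent to $c$ exactly when $F = \{ v: m_v \text{ is odd} \}$ belongs to
$\fF$. For given $F \in \fF$, these points are
\[ c + 2x = \sum_{v \in F} \hat{v} + 2 \sum_v n_v \hat{v}, \]
where the $n_v \in \NN$ are subject only to the condition that the union of
their support with $F$ is a face. Here $\hgt (x) = i_F + \sum_v n_v$, so
these points contribute
\[ \frac{t^{i_F}}{(1-t)^{|F|}} \sum_{E \in \lk_\Delta (F)} \Big(
\frac{t}{1-t} \Big)^{|E|} = \frac{t^{i_F} \, h(\lk_\Delta (F),t)}
{(1-t)^{d+1}} \]
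to the Ehrhart series $\sum_x t^{\hgt (x)}$ of $P$.
\end{proof}

For $c = 0$ we have $\fF = \{\emptyset\}$, and the lemma reduces to the
classical identity $h^*(P,t) = h(\Delta,t)$.

To show that our inequalities are complete we need examples. Call a lattice
polytope \emph{quadratic} if it has a regular, flag, unimodular
triangulation. The \emph{join} of two lattice polytopes is the polytope
whose cone is the product of their cones, heights being added. Joins of
quadratic polytopes are quadratic, by joining the triangulations. Under
joins $h^*$-polynomials multiply, and a pair of semispecial points gives a
semispecial point. Note that a single point has $h^*$-polynomial 1 and a
semispecial point of height 1.

\begin{lemma} \label{lem:rays}
Let $n \ge 1$ and $1 \le i \le n/2$. For every $k \ge 1$ there are
quadratic polytopes of dimension $n-1$ with $h^*$-polynomials $(1+kt)^i$
and $(1+kt)^i (1+t)^{n-2i}$.
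\end{lemma}
\begin{proof}
The segment $I = [-1,k]$ is quadratic and $h^*(I,t) = 1 + kt$. The join of
$i$ copies of $I$ and $n-2i$ points gives the first polynomial.

Suppose that $Q \subseteq \RR^m$ contains the origin and has a regular,
flag, unimodular triangulation $\Gamma$. The bipyramid $\conv (Q \cup \{
\pm e_{m+1} \})$ is the union of two pyramids over $Q$. It is triangulated
by the suspension of $\Gamma$, which is flag and unimodular, and which is
seen to be regular by lifting the two apices high enough. This construction
multiplies the $h^*$-polynomial by $1+t$. Apply it $n-2i$ times to $I$ and
take the join of the result with $i-1$ copies of $I$. This gives the second
polynomial.
\end{proof}

\vspace{0.1 in}
\noindent
\emph{Proof of Theorems \ref{thm:ball} and \ref{thm:main}.} The first
statement of Theorem \ref{thm:ball} is contained in Theorem
\ref{thm:cone}.

Let $P$ be as in Theorem \ref{thm:main}, with flag unimodular triangulation
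$\Delta$, and put $n = d+1-r$. For $F \in \fF$, the link of $F$ is a flag
homology ball or sphere of dimension $d - |F| = n - 2 i_F - 1$. Its
$h$-polynomial lies in $\cC_{n - 2 i_F}$ by Theorem \ref{thm:cone}.
Inspection of the generators shows that $t^i \, \cC_{n-2i} \subseteq
\cC_n$. Hence $h^*(P,t) \in \cC_n$ by Lemma \ref{lem:parity}.

It remains to identify the closed convex hulls. For $n \ge 1$ let $A_n$ be
the set of elements of $\cC_n$ with $a_0 = 1$ and $b_0 = 0$. It is the
translate by the constant polynomial 1 of the cone spanned by the $t^i$ and
the $t^i (1+t)^{n-2i}$ with $1 \le i \le n/2$. The $h$-polynomial of an
$(n-1)$-dimensional ball has $h_0 = 1$ and $h_n = 0$, so it lies in $A_n$
if the ball is flag.

Conversely, let $B_n$ be the closed convex hull of the $h^*$-polynomials of
quadratic polytopes of dimension $n-1$. The unimodular simplex shows that
$1 \in B_n$. Dividing the polynomials of Lemma \ref{lem:rays} by $k^i$ and
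letting $k \to \infty$, we see that $t^i$ and $t^i (1+t)^{n-2i}$ lie in the
recession cone of $B_n$. Thus $A_n \subseteq B_n$. Since these
$h^*$-polynomials are $h$-polynomials of flag balls, this completes the
proof of Theorem \ref{thm:ball} and of the case $r=0$ of Theorem
\ref{thm:main}.

Now let $1 \le r \le d$ and $n = d+1-r$. The elements of $\cC_n$ with $h(0)
= a_0 + b_0 = 1$ form the closed convex hull of $A_n$ and $(1+t)^n$.
Joining the polytopes above with $r$ points gives quadratic $d$-dimensional
polytopes with the same $h^*$-polynomials and a semispecial point of height
$r$. So the hull contains $A_n$. The $n$-dimensional cross-polytope is an
iterated bipyramid over a point. It is quadratic, has $h^*$-polynomial
$(1+t)^n$ and has the semispecial point $(0,\dots,0,1)$. Its join with
$r-1$ points shows that the hull also contains $(1+t)^n$.
\qed

\begin{corollary} \label{cor:decay}
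Let $P$ be as in Theorem \ref{thm:main} and let $n = d+1-r$. Then $h^*_k
(P) = 0$ for $k > n$, and the ratios $h^*_k (P) / \binom{n}{k}$ weakly
decrease in the range $n/2 \le k \le n$.
\end{corollary}
\begin{proof}
For $k \ge n/2$ we have $h^*_k (P) = \sum_i b_i \binom{n-2i}{k-i}$ with
$b_i \ge 0$. The ratio of the $i$th term for $k+1$ to that for $k$, when
the latter is nonzero, is $(n-k-i)/(k+1-i)$. This is at most $(n-k)/(k+1)$,
since $n-k \le k+1$.
\end{proof}

We end by applying Theorem \ref{thm:main} to the two families considered in
\cite{At2}, now without the assumptions of gradedness and regularity.

\vspace{0.1 in}
\noindent
{\bf Eulerian polynomials of posets.} Let $\Omega$ be a naturally labeled
poset with $m \ge 1$ elements, and let $W(\Omega,t)$ count its linear
extensions by descents. Let $\hat{\Omega}$ be obtained from $\Omega$ by
adjoining a minimum $\hat{0}$ and a maximum $\hat{1}$. The order polytope
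of $\Omega$ has dimension $m$ and $h^*$-polynomial $W(\Omega,t)$. Its
canonical triangulation is the order complex of a distributive lattice, so
it is flag, and it is unimodular \cite{St1, St2}. The lattice points of its
cone are the order-preserving maps $c: \hat{\Omega} \to \NN$ with
$c(\hat{0}) = 0$, and the height is $c(\hat{1})$. The facet forms are the
differences $c(y) - c(x)$, where $y$ covers $x$ in $\hat{\Omega}$. Theorem
\ref{thm:main} therefore gives the following.

\begin{corollary} \label{cor:poset}
Suppose that $c: \hat{\Omega} \to \NN$ satisfies $c(\hat{0}) = 0$,
$c(\hat{1}) = r$ and $c(y) - c(x) \in \{0,1\}$ whenever $y$ covers $x$.
Then $W(\Omega,t) \in \cC_{m+1-r}$.

In particular $W(\Omega,t) \in \cC_{m-1}$ for every $\Omega$, since $c$ may
be taken equal to $1$ on $\Omega$, with $r=2$.
\end{corollary}

If $\Omega$ is graded we may take $c$ to be the rank function of
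$\hat{\Omega}$. Then $W(\Omega,t)$ is symmetric about $(m+1-r)/2$, and the
corollary becomes Br\"and\'en's theorem \cite{Br} that it is
$\gamma$-positive, which sharpens the unimodality proved in \cite{RW}.

\begin{example} {\rm
Let $\Omega$ be the disjoint union of two chains with 2 and 3 elements. It
is not graded, and we may take $r=3$. Accordingly $W(\Omega,t) = 1 + 6t +
3t^2 = (1 + 3t) + 3t(1+t)$ lies in $\cC_3$.
}
\end{example}

\vspace{0.1 in}
\noindent
{\bf Magic labelings of planar graphs.} Let $\Gamma$ be a bipartite graph
with a perfect matching. Let $H_\Gamma (k)$ be the number of ways to label
its edges with nonnegative integers so that the labels at each vertex sum
to $k$. This is the Ehrhart polynomial of the perfect matching polytope
$P_\Gamma$, whose dimension we denote by $d$.

\begin{corollary} \label{cor:planar}
If $\Gamma$ is a planar bipartite graph with $r \ge 1$ pairwise disjoint
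perfect matchings, then
\[ \sum_{k \ge 0} \, H_\Gamma (k) \, t^k = \frac{h(t)}{(1-t)^{d+1}} \]
with $h(t) \in \cC_{d+1-r}$.
\end{corollary}
\begin{proof}
We use the height functions of \cite{Pr}. Draw $\Gamma$ in the plane,
direct all edges from one color class to the other and fix a perfect
matching $x^0$. A real labeling $x$ has all vertex sums equal to 1 exactly
when $x - x^0$ is a circulation. This means that $x_e - x^0_e = u_F -
u_{F'}$ for a unique function $u$ on the regions which vanishes on the
unbounded one, where $F$ and $F'$ lie to the left and right of $e$.
Moreover, $x$ is integral if and only if $u$ is.

Thus $P_\Gamma$ is lattice equivalent to a polytope defined by integer
bounds on the differences $u_F - u_{F'}$, that is, to an alcoved polytope.
Such polytopes have flag unimodular triangulations \cite{HPPS, LP}. The
facet forms of the cone over $P_\Gamma$ are among the coordinates $x_e$.
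The sum of $r$ disjoint perfect matchings is a 0-1 vector, hence a
semispecial point of height $r$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark} \label{rem:birkhoff} {\rm
Planarity cannot be dropped from Corollary \ref{cor:planar}, nor flagness
from Theorem \ref{thm:main}. For $\Gamma = K_{3,3}$, the case of $3 \times
3$ magic squares, we have $d=4$, $r=3$ and $h(t) = 1 + t + t^2 = (1+t)^2 -
t$, which is not in $\cC_2$. For $K_{n,n}$ with $n \ge 3$ our method adds
nothing to \cite{At2}.
}
\end{remark}

\end{document}
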